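\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cM{{\mathcal M}}
\newcommand\spec{{\rm spec}\,}
\newcommand\tr{{\rm tr}\,}
\newcommand\diag{{\rm diag}\,}
\newcommand\ri{{\rm i}}
\newcommand\re{{\rm e}}
\newcommand\lo{\underline{\chi}}
\newcommand\hi{\overline{\chi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Periodic Part of the Spectrum]{On the Periodic Part of the Spectrum of Non-Selfadjoint Random Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47B80; Secondary 47A10, 47B36, 37D30}
\keywords{random operator, non-selfadjoint operator, Hatano-Nelson model, periodic approximation, Floquet exponent}

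\begin{abstract}
The almost sure spectrum $\Sigma$ of a selfadjoint random lattice operator is the closure $\Sigma_\pi$ of the union of the spectra of its periodic realisations. Whether this survives the loss of selfadjointness has been asked for the Feinberg-Zee matrix and its relatives. We prove that $\Sigma=\Sigma_\pi$ for the Hatano-Nelson operator on $\Z^d$, in every dimension and for every bounded complex i.i.d.\ potential, for all but countably many values of the field $g$. In one dimension we prove the same for every random band matrix whose outermost block diagonals are invertible. For every $g$, we show that the spectrum on $\Z^d$ is the set where $|g|$ lies between the extreme moduli of the periodic Floquet exponents, and that its boundary lies in $\Sigma_\pi$. For the random sign matrix of Chandler-Wilde and Davies this answers their density question for all but countably many values of the parameter, and we confirm, for all values, their conjectured shape of the central hole in the spectrum.
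\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the spectrum of the operators on $\ell^2(\Z^d)$ given by
\begin{equation}\label{eq:H}
\begin{split}
(H^g_\omega\psi)(x)={}&\re^{g}\psi(x+e_1)+\re^{-g}\psi(x-e_1)\\
&+\sum_{j=2}^d\big(\psi(x+e_j)+\psi(x-e_j)\big)+\omega(x)\psi(x).
\end{split}
\end{equation}
Here $d\geq1$, $g\in\R$, and $\omega\in\Omega:=V^{\Z^d}$, where $V\subset\C$ is compact and has at least two points. For real $V$ this is the model of Hatano and Nelson \cite{HN}, and for $g=0$ it is the Anderson model with a complex potential. Alongside \eqref{eq:H} we consider the band matrices on $\ell^2(\Z,\C^m)$ given by
\begin{equation}\label{eq:A}
(A^g_\omega\psi)_n=\sum_{j=-r}^{s}\re^{jg}A_j(\omega_n)\psi_{n+j},\qquad \omega\in\Omega:=\cA^\Z .
\end{equation}
Here $r,s\geq1$, the alphabet $\cA$ is a compact metric space, and the $A_j$ are continuous $m\times m$ matrix functions on $\cA$. We assume throughout that $A_{-r}(u)$ and $A_s(u)$ are invertible for all $u\in\cA$. The scalar tridiagonal example
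\begin{equation}\label{eq:FZ}
\cA=\{\pm1\},\quad A_{-1}(u)=u,\quad A_0(u)=0,\quad A_1(u)=1
\end{equation}
is, for $g=0$, the Feinberg-Zee random hopping matrix \cite{FZ}. For $g>0$ it is a multiple of the matrix studied in \cite{CWD}.

Let $X^g_\omega$ stand for either \eqref{eq:H} or \eqref{eq:A}. If the entries of $\omega$ are independent and identically distributed, with support $V$ or $\cA$, then almost surely \cite{Davies}
\[
\spec X^g_\omega=\Sigma^g:=\bigcup_{\omega'\in\Omega}\spec X^g_{\omega'}.
\]
Let $\pi^g_\infty$ be the union of $\spec X^g_\omega$ over those $\omega$ that are periodic in every coordinate direction. As in \cite{CWH}, we call
\[
\Sigma^g_\pi:=\overline{\pi^g_\infty}\subset\Sigma^g
\]
the {\em periodic part} of the spectrum. It is the part that can be reached by computing eigenvalues of finite matrices: the union of the spectra with periods at most $n$ converges to it, in the Hausdorff metric, as $n\to\infty$.

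For selfadjoint operators the periodic part is the whole spectrum \cite{KS,KM}. The proof uses that an approximate eigenvalue is close to the spectrum, which is false in general without normality. Inner and outer bounds on $\Sigma^g$ for the non-selfadjoint Anderson model, coinciding in some cases, were found in \cite{Davies0,Davies}, and the bidiagonal case was solved in \cite{TCE}. For \eqref{eq:FZ} the equality $\Sigma^0=\Sigma^0_\pi$ was conjectured in \cite{CCL}, and it heads the list of problems in \cite{CWH}; the same question for $g>0$ is raised in \cite{CWD}. The general results of which we are aware concern pseudospectra, which can be approximated by periodic finite sections \cite{Colbrook} or from local patches \cite{HMT,CLS}. Such methods yield upper bounds converging to the spectrum \cite{CCL2}, but they do not yield matching lower bounds.

Our main result is that, for both \eqref{eq:H} and \eqref{eq:A},
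\begin{equation}\label{eq:main}
\Sigma^g=\Sigma^g_\pi\quad\mbox{for all but countably many }g\in\R.
\end{equation}
Nothing is assumed about the regularity, the size or the location of the set of values of the potential. Some non-degeneracy of the hopping is needed. If $(A^g_\omega\psi)_n=\re^g\omega_n\psi_{n+1}$ with $\omega_n\in\{0,1\}$, then for every $g$ the set $\Sigma^g$ is a closed disk, while $\Sigma^g_\pi$ consists of its boundary and its centre.

We prove \eqref{eq:main} first for band matrices (Theorem \ref{thm:band}). There we can draw on the theory of products of matrices of a fixed size. The new step is to show that, unless $g$ lies in a countable set, two periodic operators with different winding numbers around a disk force a third to have spectrum in that disk.

In Section \ref{sec:lattice} we turn to \eqref{eq:H} (Theorem \ref{thm:lattice}). The size of the transfer matrices now grows with the width of the strip on which they are defined, and the theory just mentioned gives no control of its constants. We obtain polynomial bounds in the width by reflecting an arbitrary slab of potential in its two faces, and varying the potential on the mirrors. Besides \eqref{eq:main}, this gives, for {\em every} $g$,
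\begin{equation}\label{eq:formula}
\Sigma^g=\{\lambda\in\C:\lo(\lambda)\leq|g|\leq\hi(\lambda)\}\quad\mbox{and}\quad\partial\Sigma^g\subset\Sigma^g_\pi,
\end{equation}
where $\lo$ and $\hi$ are the infimum and the supremum of the moduli of the Floquet exponents of periodic potentials.

In Section \ref{sec:sign} we return to \eqref{eq:FZ}. Chandler-Wilde and Davies \cite{CWD} suggested, on numerical evidence, that the central hole in its spectrum is the intersection of two elliptical regions. We prove this.

We do not identify the exceptional set in \eqref{eq:main}, and we have no example in which it is non-empty. In particular our arguments do not decide whether $g=0$ is exceptional, either for \eqref{eq:H} or for the Feinberg-Zee matrix.

\section{Preliminaries and previous work}

\paragraph{Bounded solutions.} We detect the spectrum by the following standard limit operator criterion (cf.~\cite{Lindner}).

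\begin{lem}\label{lem:bdd}
Let $\mathcal F$ be a set of band operators on $\ell^2(\Z^d,\C^N)$, with uniformly bounded entries and band width, that is closed under translations and entrywise limits. Its members are all invertible iff no member, and no transpose of a member, annihilates a non-zero bounded sequence. In that case the inverses are uniformly bounded.
\end{lem}
\begin{proof}
The inverse of a band operator has exponentially decaying entries, so an invertible band operator has no bounded null vector, and nor has its transpose. Conversely, suppose there are no such null vectors. Then $\|\psi\|_\infty\leq C\|B\psi\|_\infty$ for all $B\in\mathcal F$ and $\psi\in\ell^\infty$; otherwise we could translate near-maxima of counterexamples to the origin and pass to a limit. Apply this to $\re^{-\epsilon|x-y|}\psi(x)$, with $\epsilon$ small enough that the commutator can be absorbed. We get $|\psi(y)|\leq2C\sup_x\re^{-\epsilon|x-y|}|(B\psi)(x)|$, and so $\|\psi\|_2\leq C'\|B\psi\|_2$. The same holds for the transposes.
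\end{proof}

By the uniform bound, for both of our models,
\begin{equation}\label{eq:open}
\{(\lambda,g)\in\C\times\R:\lambda\notin\Sigma^g\}\ \mbox{ is open.}
\end{equation}

\paragraph{Floquet exponents.} Consider \eqref{eq:A}, and put $N:=m(r+s)$. In terms of $x_n:=(\phi_{n+s-1},\dots,\phi_{n-r})$, the equation $A^0_\omega\phi=\lambda\phi$ reads $x_{n+1}=T(\omega_n,\lambda)x_n$, with a companion matrix $T(u,\lambda)\in{\rm GL}_N(\C)$. By the same linearisation, $A^g_\omega-\lambda$ is invertible iff
\begin{equation}\label{eq:L}
(Lx)_n:=\re^gx_{n+1}-T(\omega_n,\lambda)x_n
\end{equation}
is invertible on $\ell^2(\Z,\C^N)$.

For a word $w=u_1\dots u_n$ of length $|w|=n$, set $T_w:=T(u_n,\lambda)\cdots T(u_1,\lambda)$. Let $\mu_1,\dots,\mu_N$ be its eigenvalues, in order of decreasing modulus. The {\em exponents} of $w$ are
\[
\chi_i(w,\lambda):=|w|^{-1}\log|\mu_i|,\qquad i=1,\dots,N,
\]
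and its {\em index} at $(\lambda,g)$ is the number of exponents exceeding $g$. By Floquet theory, $\lambda$ is in the spectrum of the periodic operator $A^g_\omega$ built from $w$ iff $g$ is one of the $\chi_i(w,\lambda)$. That spectrum is a finite union of analytic arcs, so
\begin{equation}\label{eq:level}
\mbox{every level set of $\chi_i(w,\cdot)$ is nowhere dense in $\C$.}
\end{equation}
The exponents are continuous in $\lambda$ and in the letters of $w$. We will also use that the logarithm of the spectral radius of a holomorphic matrix function is subharmonic \cite{Ransford}.

\paragraph{Singular values and eigenvalues.} Let $T:\cA\to{\rm GL}_N(\C)$ be continuous. Choose a basis in which all the $T(u)$ are block upper triangular with irreducible families of diagonal blocks, and let $S(u)$ be the block diagonal part of $T(u)$. We call $S$ the {\em semisimplification} of $T$; clearly $S_w$ and $T_w$ have the same eigenvalues. Write $s_1\geq\dots\geq s_N$ for singular values. The next lemma is a form of a result of Abels, Margulis and Soifer \cite{AMS} and Benoist \cite{Benoist}. We include a proof, as we need it for two maps at once.

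\begin{lem}\label{lem:ams}
Let $T^1,T^2:\cA\to{\rm GL}_N(\C)$ have semisimplifications $S^1,S^2$. There are a constant $C$ and a finite set $F$ of words such that, for each word $w$, some $v\in F$ satisfies
\[
\big|\log s_i(S^p_w)-\log|\mu_i(T^p_{wv})|\,\big|\leq C,\qquad i=1,\dots,N,\quad p=1,2.
\]
\end{lem}
\begin{proof}
Let $\Gamma$ be the semigroup of all $S^1_w\oplus S^2_w$. Its Zariski closure $G$ is a group, and it is reductive because it acts completely reducibly. Each component of $G$ meets $\Gamma$ in a Zariski dense set. Appending one of finitely many words to $w$, we may therefore assume that $S^1_w\oplus S^2_w$ lies in the identity component $G^0$.

Let $\rho_1,\dots,\rho_{2N}$ be the representations of $G^0$ on the exterior powers of the two summands. They are completely reducible, so the algebra $\mathcal B_j$ spanned by $\rho_j(G^0)$ is semisimple, and the form $\tr(XY)$ is non-degenerate on it. Given unit vectors $X_j\in\mathcal B_j$, each function $\gamma\mapsto\tr(\rho_j(\gamma)X_j)$ is thus a non-zero regular function on the irreducible variety $G^0$. Hence some $\gamma\in\Gamma\cap G^0$ makes all of them non-zero. By compactness of the unit spheres, there are $c>0$ and finitely many $\gamma\in\Gamma\cap G^0$ such that, for every $\gamma_0\in G^0$, one of them satisfies
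\[
|\tr\rho_j(\gamma\gamma_0)|\geq c\|\rho_j(\gamma_0)\|\quad\mbox{for all }j.
\]
The spectral radius of $\rho_j(\gamma\gamma_0)$ is then comparable to $\|\rho_j(\gamma_0)\|$. For the $i$th exterior power these quantities are $|\mu_1\cdots\mu_i|$ and $s_1\cdots s_i$, and the result follows on taking quotients.
\end{proof}

\paragraph{Previous results on hyperbolicity.} For tuples of matrices in ${\rm SL}_2(\R)$, Avila showed that those with an elliptic product are dense among those that are not uniformly hyperbolic (see \cite{ABY}); this is a real analogue of \eqref{eq:main}. Bochi and Gourmelon \cite{BG} proved that an exponential gap between singular values gives a dominated splitting. Kassel and Potrie \cite{KP}, using semisimplification and \cite{AMS}, deduced that a uniform gap between periodic exponents suffices. Berger and Wang \cite{BW} proved that the top periodic exponents determine the growth of norms of products. Lemma \ref{lem:split} below is a quantitative relative of the result of \cite{BG}, and Proposition \ref{prop:gap} follows the argument of \cite{KP}. Lemma \ref{lem:mirror} and Proposition \ref{prop:above} replace \cite{KP} and \cite{BW} when the size of the matrices is unbounded.

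\section{Random band matrices}\label{sec:band}

\subsection{From a splitting of solutions to exponential decay}

Let $(T_k)_{k\in\Z}$ be invertible matrices with $\|T_k^{\pm1}\|\leq M$ in the Euclidean norm. A {\em solution} on $[p,q]$ is a sequence $x_p,\dots,x_q$ with $x_{k+1}=T_kx_k$. For $K\geq1$ and $\delta>0$, call $(T_k)$ {\em $(K,\delta)$-split} if every solution on every interval $[p,q]$ is a sum of solutions $x'$ and $x''$ with
\begin{equation}\label{eq:split}
\begin{aligned}
|x'_p|&\leq K|x_p|,&\quad|x'_q|&\leq K\re^{-\delta(q-p)}|x_p|,\\
|x''_q|&\leq K|x_q|,&\quad|x''_p|&\leq K\re^{-\delta(q-p)}|x_q|.
\end{aligned}
\end{equation}
This condition refers only to the ends of the interval. The next lemma controls the interior, with a constant that does not depend on the size of the matrices.

\begin{lem}\label{lem:split}
Let $(T_k)$ be $(K,\delta)$-split and let $0\leq\theta<\delta$. There is $C$, depending only on $M$, $\delta$ and $\theta$, such that every solution on $[p,q]$ satisfies
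\[
|x_k|\leq(2K)^{C\log(q-p+2)}\left(\re^{-\theta(k-p)}|x_p|+\re^{-\theta(q-k)}|x_q|\right),\qquad p\leq k\leq q.
\]
\end{lem}
\begin{proof}
Let $P(n)$ be the least constant such that $|x_k|\leq P(n)\max\{|x_p|,|x_q|\}$ for all solutions on intervals with $q-p\leq n$. Then $1\leq P(n)\leq M^n$. Choose $\epsilon\in(0,1/2]$ with $M^\epsilon\leq\re^\delta$. Let $q-p=n$ and $j:=\lfloor\epsilon n\rfloor$.

By \eqref{eq:split}, $|x'_k|\leq K|x_p|$ for $k=p$ and for $q-j\leq k\leq q$. Applying the definition of $P$ on $[p,q-j]$, we get $|x'_k|\leq KP(n-j)|x_p|$ for all $k$. The same argument applies to $x''$. Since $n-\lfloor\epsilon n\rfloor$ is non-decreasing in $n$, it follows that
\[
P(n)\leq2KP(n-\lfloor\epsilon n\rfloor).
\]
For $n\geq2/\epsilon$ we have $n-\lfloor\epsilon n\rfloor\leq(1-\epsilon/2)n$. Iterating $O(\log n)$ times proves the lemma for $\theta=0$.

In general, the sequences $(\re^{\pm\theta}T_k)$ are $(K,\delta-\theta)$-split. Apply the case already proved to $\re^{\theta(k-p)}x'_k$, whose end values have norm at most $K|x_p|$, and to $\re^{\theta(q-k)}x''_k$, whose end values have norm at most $K|x_q|$.
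\end{proof}

\begin{prop}\label{prop:gap}
For \eqref{eq:A}, $\lambda\notin\Sigma^g$ iff there is $\delta>0$ such that $|\chi_i(w,\lambda)-g|\geq\delta$ for all $i$ and $w$.
\end{prop}
\begin{proof}
The condition is necessary by \eqref{eq:open}. Suppose it holds, and let $S$ be the semisimplification of $\widetilde T:=\re^{-g}T(\cdot,\lambda)$. By Lemma \ref{lem:ams}, $|\log s_i(S_w)|\geq\delta|w|-C$ for all $i$ and $w$.

Given a solution for $(S(\omega_k))$ on $[p,q]$, let $w=\omega_p\dots\omega_{q-1}$. Let $x'_p$ be the orthogonal projection of $x_p$ onto the right singular vectors of $S_w$ with singular value less than $1$, and put $x'':=x-x'$. These two solutions are orthogonal at $p$ and at $q$, so \eqref{eq:split} holds with $K=\re^C$. By Lemma \ref{lem:split} there is no non-zero bounded solution on $\Z$. There is then none for $(\widetilde T(\omega_k))$ either, since the last non-zero block component of such a solution would give one for $S$.

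Thus the operator \eqref{eq:L} has no bounded null vector. Null vectors of its transpose are solutions for the inverse transposes of the $\widetilde T(\omega_k)$. Their exponents are the negatives of those of $\widetilde T$, so the same argument applies. Lemma \ref{lem:bdd} completes the proof.
\end{proof}

\subsection{Words with different indices}

If $g$ is avoided by all exponents throughout a disk, we want it to be avoided with room to spare. The obstacle is that $\chi_i$ might be above $g$ for some words and below it for others. To deal with this we concatenate powers of two such words.

\begin{lem}\label{lem:bruhat}
Let $X,Y\in{\rm GL}_N(\C)$ have eigenvalues of moduli $\re^{a_1}\geq\dots\geq\re^{a_N}$ and $\re^{b_1}\geq\dots\geq\re^{b_N}$. There is a permutation $\tau$ such that, for $j,k\geq0$, the logarithms of the singular values of $Y^kX^j$ are, in some order,
\[
ja_i+kb_{\tau(i)}+O(\log(j+k+2)),\qquad i=1,\dots,N.
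\]
\end{lem}
\begin{proof}
By the Jordan decomposition, $Y^kX^j$ equals $E^kZD^j$, up to left and right factors that grow at most polynomially together with their inverses. Here $Z$ is a fixed invertible matrix, and $D$ and $E$ are the diagonal matrices of eigenvalues, in the stated order. Write $Z=L\Pi R$, with $L$ lower triangular, $R$ upper triangular and $\Pi$ a permutation matrix. Then
\[
E^kZD^j=(E^kLE^{-k})\,(E^k\Pi D^j)\,(D^{-j}RD^j),
\]
and the outer factors and their inverses are bounded.
\end{proof}

\begin{prop}\label{prop:index}
(a) If the exponents at $\lambda$ avoid a neighbourhood of $g$, then all words have the same index at $(\lambda,g)$.

(b) For each open disk $U$ there is a countable set $E_U\subset\R$ with the following property. If $g\notin E_U$ and no exponent takes the value $g$ in $U$, then the index at $(\lambda,g)$ is the same for all words and all $\lambda\in U$.
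\end{prop}
\begin{proof}
Let $w$ and $w'$ be words. Passing to powers, we may assume that they have the same length. Fix points $\lambda_1$ and $\lambda_2$, and apply Lemma \ref{lem:bruhat} at each $\lambda_p$ to $S_w$ and $S_{w'}$, obtaining permutations $\tau_p$. For $0\leq t\leq1$, let $\xi^p_1(t)\geq\dots\geq\xi^p_N(t)$ be the decreasing rearrangement of the numbers
\begin{equation}\label{eq:affine}
t\chi_i(w,\lambda_p)+(1-t)\chi_{\tau_p(i)}(w',\lambda_p),\qquad i=1,\dots,N.
\end{equation}
Each $\xi^p_i$ is continuous, with $\xi^p_i(1)=\chi_i(w,\lambda_p)$ and $\xi^p_i(0)=\chi_i(w',\lambda_p)$. Applying Lemma \ref{lem:ams} to $w^{\lfloor tn\rfloor}w'^{\,n-\lfloor tn\rfloor}$, we find for each $t$ a sequence of words $w_n$ such that
\begin{equation}\label{eq:limit}
\chi_i(w_n,\lambda_p)\to\xi^p_i(t),\qquad i=1,\dots,N,\quad p=1,2.
\end{equation}

(a) Take $\lambda_1=\lambda_2=\lambda$. If $w$ and $w'$ have different indices, then $\xi^1_i(t)=g$ for some $i$ and $t$. By \eqref{eq:limit} this contradicts the hypothesis.

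(b) Suppose that no exponent takes the value $g$ in $U$, so that the index of each word is constant on $U$. If two words have different indices, then by continuity so do two words with letters in a fixed countable dense subset of $\cA$. It is therefore enough to show that, for a given pair $w,w'$, this happens for only finitely many $g$.

By \eqref{eq:level} we can choose $\lambda_1,\lambda_2\in U$, independently of $g$, such that
\begin{equation}\label{eq:distinct}
\chi_i(w,\lambda_1)\neq\chi_j(w,\lambda_2)\quad\mbox{for all }i,j.
\end{equation}
As the indices differ, there is $i$ for which $g$ lies strictly between $\chi_i(w,\cdot)$ and $\chi_i(w',\cdot)$ throughout $U$. Hence $\xi^1_i(t)+\xi^2_i(t)=2g$ for some $t$. For this $t$, each function $\chi_i(w_n,\cdot)-g$ has constant sign on $U$, so \eqref{eq:limit} gives $(\xi^1_i(t)-g)(\xi^2_i(t)-g)\geq0$. It follows that
\[
\xi^1_i(t)=\xi^2_i(t)=g.
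\]
Thus $(t,g)$ lies on the graph of one of the affine functions \eqref{eq:affine} with $p=1$, and on the graph of one with $p=2$. By \eqref{eq:distinct} these two functions differ at $t=1$. So there are at most $N^2$ possible values of $g$.
\end{proof}

\begin{thm}\label{thm:band}
For the band matrices \eqref{eq:A}, $\Sigma^g=\Sigma^g_\pi$ for all but countably many $g\in\R$.
\end{thm}
\begin{proof}
Call a disk rational if its centre and radius are rational. Let $E$ consist of the sets $E_U$ and the numbers
\[
\alpha_i(U):=\inf_{w,\ \lambda\in U}\chi_i(w,\lambda),\qquad\beta_i(U):=\sup_{w,\ \lambda\in U}\chi_i(w,\lambda),
\]
for all rational disks $U$ and all $i$. This set is countable.

Let $g\notin E$ and $\lambda\notin\Sigma^g_\pi$, and choose a rational disk $U\ni\lambda$ that misses $\pi^g_\infty$. By Proposition \ref{prop:index}(b), all words have the same index $k$ on $U$. So $\beta_{k+1}(U)\leq g\leq\alpha_k(U)$, where one inequality is absent if $k=0$ or $k=N$. These inequalities are strict, since $g\notin E$. By Proposition \ref{prop:gap}, $\lambda\notin\Sigma^g$.
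\end{proof}

\section{The Hatano-Nelson operator in any dimension}\label{sec:lattice}

We now consider \eqref{eq:H}. The transpose of $H^g_\omega$ is $H^{-g}_\omega$, and the reflection $x_1\mapsto-x_1$ shows that $\Sigma^{-g}=\Sigma^g$ and $\Sigma^{-g}_\pi=\Sigma^g_\pi$. So we take $g\geq0$. Note that
\begin{equation}\label{eq:gauge}
H^{\pm g}_\omega\psi=\lambda\psi\quad\mbox{iff}\quad H^0_\omega\phi=\lambda\phi,\ \mbox{ where }\phi(x):=\re^{\pm gx_1}\psi(x).
\end{equation}

For $W\geq3$, the {\em strip} of width $W$ is $\Z\times(\Z/W\Z)^{d-1}$. Each of its layers has $m:=W^{d-1}$ sites. On the strip, \eqref{eq:H} takes the form \eqref{eq:A}, with alphabet $V^m$ and transfer matrices
\[
T(u,\lambda)=\begin{pmatrix}\lambda-B_u&-I\\ I&0\end{pmatrix},\qquad B_u:=\Delta+\diag u,
\]
acting on $x_k=(\phi_k,\phi_{k-1})$. Here $\Delta$ is the adjacency matrix of a layer, which is zero if $d=1$. The norms of $T^{\pm1}$ have a bound $M$ that does not depend on $W$. Since $B_u^T=B_u$, these matrices are symplectic, and the exponents of each word are symmetric about $0$. Define
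\[
\lo(\lambda):=\inf|\chi_i(w,\lambda)|,\qquad\hi(\lambda):=\sup|\chi_i(w,\lambda)|,
\]
taken over all strips, all words $w$ and all $i$. A word on a strip lifts to a periodic potential on $\Z^d$. If $g$ is one of its exponents, the lifted operator has a bounded null vector, and so $\lambda\in\pi^g_\infty$.

Fix distinct $v_0,v_1\in V$. To {\em flip} a site is to change its potential from one of these values to the other. In this section constants may depend on $d$, $V$, $\lambda$ and the decay rate $\theta$, but not on $W$ or on the potential.

\subsection{Reflecting a slab}

For a word $w$ of length $n-1$, with reversal $\overleftarrow{w}$, and for $\alpha,\beta\in\{v_0,v_1\}^m$, we use the word
\begin{equation}\label{eq:mirror}
\alpha\,w\,\beta\,\overleftarrow{w}
\end{equation}
of length $2n$. Its periodic extension is symmetric about the layers $0$ and $n$, which carry the potentials $\alpha$ and $\beta$. Such doubled words were used in \cite{CCL2,CWH} to place eigenvalues of finite matrices in periodic spectra. Here they let us isolate a single entry of a Green's function, by flipping one site on each mirror.

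\begin{lem}\label{lem:mirror}
Suppose that $\delta:=\lo(\lambda)>0$. There is $C$ such that, on every strip and for every potential, the sequence of transfer matrices is $(Cm^C,\delta)$-split.
\end{lem}
\begin{proof}
A solution on $[1,n]$ consists of vectors $\phi_0,\dots,\phi_n\in\C^m$ satisfying the eigenvalue equation in the layers $1,\dots,n-1$. Let $w$ be the word formed by the potentials in these layers, and put
\[
\epsilon:=m/\sinh^2(n\delta).
\]
If $n=1$ or $\epsilon>1/100$, then $n\leq C\log(2m)$, and we can take $x':=x$, $x'':=0$ and $K=(M\re^\delta)^n$. Assume from now on that $n\geq2$ and $\epsilon\leq1/100$.

{\em Step 1: reduction to the mirrors.} A solution with $\phi_0=\phi_n=0$ extends, by odd reflection, to a $2n$-periodic solution for the word \eqref{eq:mirror}. As $0$ is not an exponent, it vanishes. So the Dirichlet problem is uniquely solvable. Its matrix is symmetric, and hence
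\[
\phi_1=P_0\phi_0+Q\phi_n,\qquad\phi_{n-1}=Q^T\phi_0+R_0\phi_n,
\]
with $P_0$ and $R_0$ symmetric. Define the symmetric $2m\times2m$ matrix
\[
\cM_{\alpha\beta}(t):=\begin{pmatrix}P_0+\frac12(B_\alpha-\lambda)&tQ\\ tQ^T&R_0+\frac12(B_\beta-\lambda)\end{pmatrix},\qquad t\in\C,
\]
and let $D_{\alpha\beta}(t)$ be its determinant.

Suppose that $D_{\alpha\beta}(t)=0$, with null vector $(a,b)$, and write $t=\cosh\xi$. Put $\phi_{kn}:=\re^{k\xi}a$ for even $k$ and $\phi_{kn}:=\re^{k\xi}b$ for odd $k$, and fill in the other layers by solving Dirichlet problems. By the reflection symmetry, the eigenvalue equation for the word \eqref{eq:mirror} reads, in the layers $0$ and $n$,
\begin{align*}
(2P_0+B_\alpha-\lambda)\phi_0+Q(\phi_n+\phi_{-n})&=0,\\
(2R_0+B_\beta-\lambda)\phi_n+Q^T(\phi_0+\phi_{2n})&=0.
\end{align*}
Both equations hold. So $\phi$ is a Floquet solution with multiplier $\re^{2\xi}$, and therefore $|{\rm Re}\,\xi|\geq n\delta$. Consequently every zero of $D_{\alpha\beta}$ has $|t|\geq\sinh(n\delta)$. Now $D_{\alpha\beta}$ is a polynomial in $t^2$ of degree at most $m$. Factorising it, we obtain, for all $\alpha$ and $\beta$,
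\begin{equation}\label{eq:ratio}
\left|\frac{D_{\alpha\beta}(1)}{D_{\alpha\beta}(0)}-1\right|\leq\re^\epsilon-1\leq2\epsilon.
\end{equation}

{\em Step 2: choice of the potential on the mirrors.} Choose $\alpha$ and $\beta$ to maximise $|D_{\alpha\beta}(1)|$, and let $G:=\cM_{\alpha\beta}(1)^{-1}$. The rows and columns of $G$ are indexed by the sites of the two mirrors. Flipping a site $y$ adds $\tau_y=\pm(v_1-v_0)/2$ to one diagonal entry of $\cM_{\alpha\beta}$. Since $G$ is symmetric, flipping $y$, or flipping two distinct sites $y$ and $z$, multiplies $D_{\alpha\beta}(1)$ by
\[
d_y:=1+\tau_yG_{yy}\qquad\mbox{or}\qquad d_{yz}:=d_yd_z-\tau_y\tau_zG_{yz}^2,
\]
respectively. By maximality $|d_y|\leq1$ and $|d_{yz}|\leq1$. Hence every entry of $G$ is bounded by a constant.

Now let $y$ and $z$ lie on opposite mirrors. The determinant $D_{\alpha\beta}(0)$ is the product of a function of $\alpha$ and a function of $\beta$. So the analogue at $t=0$ of the quotient $d_{yz}/(d_yd_z)$ equals $1$. Applying \eqref{eq:ratio} to each of the four determinants in this quotient gives $|d_{yz}/(d_yd_z)-1|\leq10\epsilon$. Thus $|\tau_y\tau_zG_{yz}^2|\leq10\epsilon$, and
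\begin{equation}\label{eq:across}
|G_{yz}|\leq C\sqrt m\,\re^{-n\delta}\quad\mbox{for $y$ and $z$ on opposite mirrors.}
\end{equation}

{\em Step 3: the splitting.} For a solution $\phi$, the vector $\cM_{\alpha\beta}(1)(\phi_0,\phi_n)$ has components
\begin{equation}\label{eq:sources}
f=\phi_1+\tfrac12(B_\alpha-\lambda)\phi_0,\qquad h=\phi_{n-1}+\tfrac12(B_\beta-\lambda)\phi_n.
\end{equation}
So $|f|\leq C|x_1|$ and $|h|\leq C|x_n|$. Let $\phi'$ and $\phi''$ be the solutions whose values in the layers $0$ and $n$ are $G(f,0)$ and $G(0,h)$, respectively. Then $\phi=\phi'+\phi''$. By Step 2,
\[
|\phi'_0|\leq Cm|f|,\qquad|\phi'_n|\leq Cm^{3/2}\re^{-n\delta}|f|.
\]
Equation \eqref{eq:sources} holds for $\phi'$ with $h$ replaced by $0$, so $\phi'_1$ and $\phi'_{n-1}$ satisfy the same respective bounds. The estimates for $\phi''$ are symmetric. This proves \eqref{eq:split} with $K=Cm^{3/2}$.
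\end{proof}

\subsection{From strips to the lattice}

\begin{prop}\label{prop:below}
If $0\leq g<\lo(\lambda)$, then $\lambda\notin\Sigma^g$.
\end{prop}
\begin{proof}
Fix $\theta\in(g,\lo(\lambda))$, and let $W=2n+1$ with $n$ large. By Lemmas \ref{lem:split} and \ref{lem:mirror}, every solution on the strip of width $W$, on an interval with $q-p\leq W$, satisfies
\begin{equation}\label{eq:decay}
|x_k|\leq\re^{C\log^2n}\left(\re^{-\theta(k-p)}|x_p|+\re^{-\theta(q-k)}|x_q|\right).
\end{equation}
Let $\omega\in\Omega$. Identify the cube $\Lambda:=\{-n,\dots,n\}^d$ with the torus $(\Z/W\Z)^d$, and let $H_\Lambda$ be the operator \eqref{eq:H} on this torus, with $g=0$ and potential $\omega|_\Lambda$.

We claim first that $H_\Lambda-\lambda$ is invertible, with
\begin{equation}\label{eq:torus}
\|(H_\Lambda-\lambda)^{-1}\|\leq\re^{C\sqrt n}.
\end{equation}
Let $(H_\Lambda-\lambda)\phi=f$. Lifting to the strip gives a periodic sequence with $x_{k+1}=T_kx_k+(f_k,0)$. Choose $k$ to maximise $|x_k|$, and put $\ell:=\lceil\sqrt n\rceil$. On $[k-\ell,k+\ell]$ let $z$ solve the same inhomogeneous recursion with $z_{k-\ell}=0$. Then $Z:=\max_j|z_j|\leq2\ell M^{2\ell}\|f\|_2$. For large $n$, \eqref{eq:decay} applied to $x-z$ gives
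\[
|x_k-z_k|\leq\tfrac12(|x_k|+Z).
\]
Hence $|x_k|\leq3Z$, which proves \eqref{eq:torus}.

Now let $H^0_\omega\phi=\lambda\phi$ on $\Z^d$, and let $\Phi$ be the maximum of $|\phi(x)|$ for $|x|_\infty\leq n+1$. We can write
\[
(H_\Lambda-\lambda)\phi|_\Lambda=f^1+\dots+f^d,
\]
where $f^j$ is supported in $\{|x_j|=n\}$ and $|f^j|\leq4d\,\Phi$. The function $\phi^j:=(H_\Lambda-\lambda)^{-1}f^j$ solves the homogeneous equation where $|x_j|<n$. For $g=0$ all coordinate directions are equivalent, so we may apply \eqref{eq:decay} to $\phi^j$ with $x_j$ as the longitudinal coordinate. Using \eqref{eq:torus} for the end values and summing over $j$, we get
\[
|\phi(0)|\leq\re^{C\sqrt n-\theta n}\,\Phi.
\]

If $\psi$ is a bounded null vector of $H^{\pm g}_\omega-\lambda$, and $\phi$ is given by \eqref{eq:gauge}, then $\Phi\leq\re^{g(n+1)}\|\psi\|_\infty$. Letting $n\to\infty$ shows that $\psi(0)=0$. By translation $\psi=0$, and Lemma \ref{lem:bdd} applies.
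\end{proof}

\begin{prop}\label{prop:above}
If $g>\hi(\lambda)$, then $\lambda\notin\Sigma^g$.
\end{prop}
\begin{proof}
For a word $w$ of length $n-1$ on a strip, let $q_w$ be the upper left $m\times m$ block of $T_w$. With $\Theta:=\diag(I,-I)$ we have $T(u,\lambda)^T=\Theta T(u,\lambda)\Theta$, and so $q_{\overleftarrow w}=q_w^T$.

The trace of the transfer matrix of the word \eqref{eq:mirror} is affine in $\alpha$ and affine in $\beta$. The coefficient of $\alpha_y\beta_z$ in it is
\[
(q_{\overleftarrow w})_{yz}(q_w)_{zy}=(q_w)_{zy}^2.
\]
For all $\alpha$ and $\beta$, this trace has modulus at most $2m\re^{2n\hi(\lambda)}$. Taking the mixed difference under flips of $y$ and $z$, we find that
\[
|v_1-v_0|^2\,|(q_w)_{zy}|^2\leq8m\,\re^{2n\hi(\lambda)}.
\]
A solution on the strip satisfies $\phi_n=q_w\phi_1-q_{w'}\phi_0$, where $w'$ is $w$ without its first letter.

For a solution of $H^0_\omega\phi=\lambda\phi$ on $\Z^d$, the value $\phi(ne_1)$ is determined by $\omega$ and the layers $0$ and $1$ of $\phi$ within transverse distance $n$ of the axis. It can therefore be computed on a strip of width $2n+3$, which gives
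\[
|\phi(ne_1)|\leq Cn^{2d}\re^{n\hi(\lambda)}\sup_{x_1\in\{0,1\}}|\phi(x)|.
\]
By \eqref{eq:gauge} and translation, a bounded null vector $\psi$ of $H^g_\omega-\lambda$ thus satisfies $\|\psi\|_\infty\leq Cn^{2d}\re^{g}\re^{n(\hi(\lambda)-g)}\|\psi\|_\infty$ for all $n\geq 2$. So $\psi=0$. Reflection gives the same for $H^{-g}_\omega$, and Lemma \ref{lem:bdd} applies.
\end{proof}

The next lemma shows that no intermediate index can be common to all words.

\begin{lem}\label{lem:either}
Let $g\geq0$ and $\lambda\notin\pi^g_\infty$. Suppose that, on each strip, all words have the same index at $(\lambda,g)$. Then either all exponents at $\lambda$, on all strips, have modulus greater than $g$, or all have modulus less than $g$.
\end{lem}
\begin{proof}
Let $\gamma(z)$ be the logarithm of the larger modulus of a root of $\mu+\mu^{-1}=z$. Diagonalising $\Delta$ shows that the exponents of the constant potential $v_0$ have the form $\pm\gamma(\lambda-v_0-s)$, with $s\in J:=[2-2d,2d-2]$. As $\lambda$ is not in the spectrum of the corresponding operator on $\Z^d$, we have $\gamma(\lambda-v_0-s)\neq g$ for every $s\in J$. By continuity, this quantity is either greater than $g$ on all of $J$, or less than $g$ on all of $J$. So the common index is $m$ on every strip, or $0$ on every strip. The exponents are symmetric about $0$, and the result follows.
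\end{proof}

\begin{thm}\label{thm:lattice}
For the operators \eqref{eq:H}, in every dimension $d\geq1$:

(i) $\Sigma^g=\{\lambda:\lo(\lambda)\leq|g|\leq\hi(\lambda)\}$ for every $g\in\R$;

(ii) $\Sigma^g=\Sigma^g_\pi$ for all but countably many $g\in\R$;

(iii) $\partial\Sigma^g\subset\Sigma^g_\pi$ for every $g\in\R$.
\end{thm}
\begin{proof}
We may assume that $g\geq0$.

(i) Propositions \ref{prop:below} and \ref{prop:above} give one inclusion. If $\lambda\notin\Sigma^g$, then by \eqref{eq:open} there is $\delta>0$ such that no exponent at $\lambda$, on any strip, lies in $(g-\delta,g+\delta)$. By Proposition \ref{prop:index}(a) and Lemma \ref{lem:either}, $\lo(\lambda)\geq g+\delta$ or $\hi(\lambda)\leq g-\delta$.

(ii) Let $E$ be the countable set consisting, for every rational disk $U$, of the numbers $\inf_U\lo$ and $\sup_U\hi$, and of the sets $E_U$ that Proposition \ref{prop:index} assigns to the strips of all widths. Let $g\notin E$ and $\lambda\notin\Sigma^g_\pi$, and choose a rational disk $U\ni\lambda$ that misses $\pi^g_\infty$. Lemma \ref{lem:either} applies at each point of $U$, and by continuity the same alternative holds throughout. So $g\leq\inf_U\lo$ or $g\geq\sup_U\hi$. The inequality is strict since $g\notin E$, and $\lambda\notin\Sigma^g$ by (i).

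(iii) Let $U$ be an open disk that misses $\pi^g_\infty$ and is not contained in $\Sigma^g$. We must show that $U$ misses $\Sigma^g$. By \eqref{eq:open} and the proof of (i), there are $\delta>0$ and a closed disk $U_0\subset U$ such that $\lo\geq g+\delta$ on $U_0$, or $\hi\leq g-\delta$ on $U_0$. In the first case put $h_w:=g-\chi_m(w,\cdot)$, and in the second put $h_w:=\chi_1(w,\cdot)-g$.

For every word, $h_w\leq-\delta$ on $U_0$, and $h_w<0$ on $U$ by continuity. Also $h_w$ is subharmonic on $U$. In the first case this is because $-|w|\chi_m$ is the logarithm of the spectral radius of $T_w\Pi_w$, where $\Pi_w$ is the Riesz projection for the eigenvalues inside the unit circle, which is holomorphic on $U$. By the maximum principle, $h_w\leq-\delta\eta$ on $U\setminus U_0$, where $\eta>0$ is the harmonic measure of $\partial U_0$ in that domain. This bound does not depend on $w$ or on the strip. So $\lo>g$ on $U$, or $\hi<g$ on $U$, and (i) applies.
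\end{proof}

\begin{rem}
By (iii), $\Sigma^g\setminus\Sigma^g_\pi$ is a union of bounded components of $\C\setminus\Sigma^g_\pi$. In particular it is open, and it is empty if $\C\setminus\Sigma^g_\pi$ is connected.

If $d=1$ and $V\subset\R$, no value of $g$ is exceptional. Indeed, by the Thouless formula, $\chi_1(w,\cdot)$ is then the logarithmic potential of a probability measure on $V+[-2,2]$. Moving a non-real $\lambda$ a short fixed distance away from, or towards, the real axis therefore raises, or lowers, $\chi_1(w,\lambda)$ by an amount bounded below independently of $w$. So at a non-real $\lambda\notin\Sigma^g_\pi$ the exponents stay away from $g$, and $\lambda\notin\Sigma^g$ by Proposition \ref{prop:gap}. The open set $\Sigma^g\setminus\Sigma^g_\pi$ is thus contained in $\R$, and so is empty.
\end{rem}

\section{The random hopping sign model}\label{sec:sign}

For $0<\sigma<1$, let $S_\sigma$ be the almost sure spectrum of the operator $\psi\mapsto(c_n\psi_{n-1}+\psi_{n+1})_{n\in\Z}$, with independent random $c_n\in\{\pm\sigma\}$, and let $\pi_{\infty,\sigma}$ be the union of its periodic spectra. In terms of \eqref{eq:FZ},
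\begin{equation}\label{eq:scale}
S_\sigma=\sqrt\sigma\,\Sigma^g\quad\mbox{and}\quad\pi_{\infty,\sigma}=\sqrt\sigma\,\pi^g_\infty,\quad\mbox{where }\sigma=\re^{-2g}.
\end{equation}
The two constant sequences have ellipses as their spectra. The region inside both is
\[
\mathcal H_\sigma:=\left\{x+\ri y:\frac{x^2}{(1\pm\sigma)^2}+\frac{y^2}{(1\mp\sigma)^2}<1\mbox{ for both choices of sign}\right\}.
\]
It is shown in \cite{CWD} that $S_\sigma$ contains the part of the unit disk outside $\mathcal H_\sigma$.

The transfer matrices are $T(u,\lambda)=\left(\begin{smallmatrix}\lambda&-u\\1&0\end{smallmatrix}\right)$. With $\gamma$ as in the proof of Lemma \ref{lem:either}, the letters $1$ and $-1$ have top exponents $\gamma(\lambda)$ and $\gamma(\ri\lambda)$. We show that no word has a larger exponent than both.

\begin{lem}\label{lem:top}
For every word $w$ and every $\lambda\in\C$, $\chi_1(w,\lambda)\leq\max\{\gamma(\lambda),\gamma(\ri\lambda)\}$.
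\end{lem}
\begin{proof}
We have $\chi_1(w,\overline\lambda)=\chi_1(w,\lambda)$ and $\chi_1(w,\ri\lambda)=\chi_1(-w,\lambda)$. So it is enough to prove that $h(\lambda):=\chi_1(w,\lambda)-\gamma(\ri\lambda)\leq0$ in the sector $0\leq\arg\lambda\leq\pi/4$. The function $h$ is continuous on this sector, is subharmonic in its interior, and tends to $0$ at infinity. By the maximum principle we need only consider the two boundary rays.

For $\lambda\geq0$ the entries of $T(-1,\lambda)$ are the moduli of those of $T(\pm1,\lambda)$, so that $h(\lambda)\leq0$.

For $\arg\lambda=\pi/4$ we have $\gamma(\lambda)=\gamma(\ri\lambda)$, and $\kappa:=|\lambda^2/4-u|$ is positive and the same for $u=1$ and $u=-1$. The eigenvectors of $T(u,\lambda)$ are $(\lambda/2\pm z,1)$, where $z^2=\lambda^2/4-u$. They are orthogonal for the Hilbert norm given by
\[
\|(a,b)\|^2:=|a-\lambda b/2|^2+\kappa|b|^2.
\]
So both transfer matrices are normal for this one norm, and each has norm $\re^{\gamma(\ri\lambda)}$. Again $h(\lambda)\leq0$.
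\end{proof}

\begin{thm}\label{thm:sign}
For every $\sigma\in(0,1)$, the component of $\C\setminus S_\sigma$ containing $0$ is $\mathcal H_\sigma$. For all but countably many $\sigma\in(0,1)$, $\pi_{\infty,\sigma}$ is dense in $S_\sigma$.
\end{thm}
\begin{proof}
We have $\sqrt\sigma\lambda\in\mathcal H_\sigma$ iff $\max\{\gamma(\lambda),\gamma(\ri\lambda)\}<g$. So $\mathcal H_\sigma$ misses $S_\sigma$, by Lemma \ref{lem:top}, Proposition \ref{prop:gap} and \eqref{eq:scale}. This set is open and convex, and its boundary lies in the spectra of the two constant sequences. It is therefore a component of $\C\setminus S_\sigma$. The second statement is a case of Theorem \ref{thm:band}.
\end{proof}

\section{Open Problems}

The arguments above leave the following questions unanswered.
\begin{enumerate}
\item Can the exceptional set in Theorem \ref{thm:band} or Theorem \ref{thm:lattice} be non-empty? The case $g=0$ of \eqref{eq:H} is of particular interest. There, by \eqref{eq:formula}, the question is whether $\lo$ can vanish throughout a bounded component of $\C\setminus\Sigma^0_\pi$.
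\item Does \eqref{eq:main} hold when the field is not parallel to a coordinate axis? Our reflections give the sharp rate of decay only in the coordinate directions.
\item Does it hold on $\Z^d$, $d\geq2$, when the disorder is in the hopping alone, as in the Feinberg-Zee matrix? Section \ref{sec:lattice} uses that a flip is a symmetric perturbation of rank one.
\item For non-exceptional $g$, how fast does the union of the spectra with periods at most $n$ converge to $\Sigma^g$?
\end{enumerate}

\end{document}
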